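# A positive synchronization threshold for general limit-cycle oscillators on the infinite time horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ noiseless oscillators in $\mathbb R^d$. Each has an exponentially stable limit cycle, the frequencies are continuously distributed, and the interaction is an arbitrary smooth one of mean field type. Winfree predicted that such a population has no collective rhythm until the coupling is comparable to the spread of the frequencies. Published rigorous results concern phase models, and they either are local or use a sinusoidal interaction. We prove the prediction for the full equations. Below a threshold proportional to the spread, the empirical measure stays close in time average to one stationary state, and no macroscopic group of oscillators is entrained. This holds uniformly over the whole time axis and over all initial conditions in a compact part of the basin of the cycles. Solutions of the limit kinetic equation with bounded initial density converge to the same state, with no smallness or smoothness assumption on the density. The main tool is an entropy inequality for forced circle flows.

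## 1. Introduction

### 1.1. The model, some notation and the question

In 1967 Winfree [23] proposed that large populations of self-sustained oscillators undergo a phase transition. They should remain incoherent while the coupling is weak compared with the dispersion of their frequencies, and entrain each other beyond a threshold. The proposal concerns arbitrary oscillators, but its mathematical theory has been built almost entirely on one example, the Kuramoto model [14]. Here we work in the general setting.

Each oscillator has a state $x\in\mathbb R^d$ and a fixed label $\eta=(\omega,a)\in L:=I\times[0,1]^q$, where $I\subset(0,\infty)$ is a compact interval and $q\ge0$. The number $\omega$ is the natural frequency, and $a$ collects any other parameters. The dynamics is

$$
\dot x_i=b(x_i,\eta_i)+\frac Kn\sum_{j=1}^n w_{ij}\,G(x_i,\eta_i;x_j,\eta_j),\qquad i=1,\dots,n. \tag{1.1}
$$

Labels and weights may depend on $n$. We write $\mathbb T=\mathbb R/\mathbb Z$ and $\hat g(\xi)=\int e^{-i\xi\omega}g(\omega)\,d\omega$, and we make the following assumptions.

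1. The functions $b$ and $G$ are smooth and bounded, together with all their derivatives.

2. For every $\eta$, the equation $\dot x=b(x,\eta)$ has a periodic orbit $t\mapsto X(\omega t,\eta)$ of minimal period $1/\omega$, with $X:\mathbb T\times L\to\mathbb R^d$ smooth. Its $d-1$ nontrivial Floquet multipliers lie in the open unit disc.

3. The empirical measure of the labels converges weakly to $\pi(d\eta)=g_a(\omega)\,d\omega\,\varpi(da)$, where $\varpi$ is a probability, the $g_a$ are probability densities supported in $I$, and
$$
\Lambda:=\int\|\hat g_a\|_{L^1(\mathbb R)}\,\varpi(da)<\infty. \tag{1.2}
$$

4. The weights $w_{ij}$ are nonnegative, and
$$
\delta_n:=\sup_{u,v\in[-1,1]^n}\frac1{n^2}\Big|\sum_{i,j}(w_{ij}-1)u_iv_j\Big|\longrightarrow0. \tag{1.3}
$$

Using the frequency as a label is a choice of coordinates. It is possible whenever the period has a nonzero derivative with respect to some parameter. Condition (1.2) holds if $\pi$ has a Lipschitz density vanishing at the ends of $I$. One should read $1/\Lambda$ as the spread of the frequencies.

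Condition (1.3) holds for the complete graph, $w_{ij}\equiv1$. It also holds almost surely for the adjacency matrix of an Erdős–Rényi graph divided by the edge probability $p_n$, provided $np_n\to\infty$. Indeed, Bernstein's inequality and a union bound over sign vectors give $\mathbb P(\delta_n>\delta)\le 2\cdot4^n e^{-c\delta^2n^2p_n}$ for $\delta\le1$.

The setting contains van der Pol, Stuart–Landau and periodically firing Hodgkin–Huxley units, after a cutoff far from the cycles. Adding a contracting radial variable shows that it also contains every smooth phase model $\dot\theta_i=\omega_i+\frac Kn\sum_j\Gamma(\theta_i,\theta_j)$, in particular Winfree's own.

Let $\mu^n_t=\frac1n\sum_i\delta_{(x_i(t),\eta_i)}$. The associated kinetic equation is

$$
\partial_t\mu_t+\operatorname{div}_x\big((b+D[\mu_t])\mu_t\big)=0,\qquad
D[\mu](x,\eta):=K\!\int G(x,\eta;x',\eta')\,\mu(dx',d\eta'). \tag{1.4}
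$$

Its weak solutions are transported by the flow of the smooth field $b+D[\mu_t]$. We metrize weak convergence by

$$
\operatorname{dist}(\mu,\nu)=\sup\Big\{\int\psi\,d(\mu-\nu):\ \|\psi\|_{C^2}\le1\Big\}.
$$

Near the cycles we use coordinates $(\theta,y)\in\mathbb T\times\mathbb R^{d-1}$ defined by

$$
x=X(\theta,\eta)+E(\theta,\eta)\,y, \tag{1.5}
$$

where the columns of $E$ form a smooth frame of the stable Floquet bundle. Such a frame exists because the bundle is orientable and its base retracts to a circle. We call $\theta$ the phase, and we lift it to $\mathbb R$ along trajectories.

### 1.2. Goal of the paper

We want to show that the macroscopic oscillation is exactly zero when $|K|\Lambda$ is small, whatever the initial condition and however long one waits. There are three obstacles.

First, the first-order reduction to a phase model leaves an error of order $K^2$. On an infinite horizon this error could sustain a small rhythm, so it cannot be discarded. The exact reduced equation has memory, contains all harmonics and has no rotation symmetry.

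Second, nothing dissipates along the cycles. The only stabilizing mechanism is dephasing. It is usually quantified through regularity in $\omega$, and the dynamics does not keep this regularity bounded.

Third, for fixed $n$ the mean field approximation from time zero eventually breaks down. At late times we know only that the system is locally close to *some* solution of (1.4). That solution may be singular, and it may carry mass on repelling trajectories. Local stability of incoherence therefore does not answer the question.

## 2. Main results

Fix a compact set $\mathcal K$ of pairs $(x,\eta)$ such that the uncoupled orbit of $x$ converges to the cycle with label $\eta$. An initial condition for (1.1) is *admissible* if $(x_i(0),\eta_i)\in\mathcal K$ for all $i$. It may depend arbitrarily on the labels and on the weights.

**Theorem 2.1.** *There exist $\kappa>0$ and $T_0<\infty$, depending only on $b$, $G$ and $\mathcal K$, such that the following holds when $|K|\Lambda\le\kappa$.*

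*(i) There is a stationary solution $\mu_*$ of (1.4), with label marginal $\pi$, such that*

$$
\lim_{n,T\to\infty}\ \sup\ \frac1T\int_s^{s+T}\operatorname{dist}(\mu^n_t,\mu_*)\,dt=0 .
$$

*The supremum is over all $s\ge0$ and all admissible initial conditions.*

*(ii) There are sets $V_n\subset\{1,\dots,n\}$, with $|V_n|/n\to1$, whose oscillators stay in the domain of the coordinates (1.5) after time $T_0$. There is also a function $\Omega_*\in C^1(L)$, with $\partial_\omega\Omega_*\ge1/2$, such that*

$$
\lim_{n,T\to\infty}\ \sup\ \frac1n\sum_{i\in V_n}\Big|\frac{\theta_i(s+T)-\theta_i(s)}T-\Omega_*(\eta_i)\Big|=0 .
$$

*Here the supremum is over $s\ge T_0$ and admissible initial conditions.*

No relation between $n$ and $T$ is imposed, so $T$ may go to infinity first. The law of $\Omega_*$ under $\pi$ has no atoms. Thus (ii) excludes a common frequency for any positive fraction of the population.

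The time average in (i) cannot be removed. Already for $K=0$, rationally independent oscillators realign at arbitrarily late times.

### 2.1. The kinetic equation

For bounded initial densities, no time average is needed.

**Theorem 2.2.** *Assume $|K|\Lambda\le\kappa$. Let $\mu_t$ solve (1.4), with $\mu_0$ supported in $\mathcal K$ and with label marginal $\pi$. If $\mu_0$ has a bounded density with respect to $dx\,\pi(d\eta)$, then*

$$
\int_0^\infty\operatorname{dist}(\mu_t,\mu_*)^2\,dt<\infty
\qquad\text{and}\qquad\lim_{t\to\infty}\mu_t=\mu_* .
$$

### 2.2. The order of the threshold

The next statement is a standard consequence of averaging. We include it to show that Theorem 2.1 has the right scaling. Fix $\eta_0\in L$ and set

$$
\Gamma(\theta,\theta')=\nabla_x\theta\big(X(\theta,\eta_0),\eta_0\big)\cdot G\big(X(\theta,\eta_0),\eta_0;X(\theta',\eta_0),\eta_0\big),
\qquad \gamma=-\int_{\mathbb T}\partial_1\Gamma(\theta,\theta)\,d\theta .
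$$

For instance, $\gamma=1$ if $G=x'-x$ near the cycles.

**Proposition 2.3.** *Assume $\gamma>0$ and $w_{ij}\equiv1$. For every small $\delta>0$ there is $c>0$, independent of $n$, with the following property. Suppose that $0<K\le c$, that $|\eta_i-\eta_0|\le cK$ for all $i$, and that the oscillators start on their cycles with phases within $\delta/2$ of each other. Then their phases stay within $\delta$ of each other forever.*

Contracting a fixed label law towards $\eta_0$ by a factor $\sigma$ multiplies $\Lambda$ by $1/\sigma$. Hence all admissible solutions are incoherent for $K\le c_1\sigma$, while entrained solutions exist for $C_1\sigma\le K\le c$. For narrow distributions the threshold is therefore of order $\sigma$, as Winfree predicted. We do not determine the sharp constant, and we give no rate in $n$.

### 2.3. Earlier work

For the Kuramoto model, the decay of perturbations of incoherence was identified as Landau damping in [22]. The review [21] singles out global stability and the long-time behavior of the finite system as open problems. Local nonlinear stability was proved in [4, 7, 11], and further local results for coupling through phase differences are in [5]. See [8] for a survey.

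The closest published result we know is Dietert's global stability theorem [7]. It treats the Kuramoto equation by an energy method in Fourier variables, under a condition of the same form as $|K|\Lambda\le\kappa$. Its cancellation uses the fact that the coupling is a single harmonic. The Ott–Antonsen reduction [17], applied to Winfree's model in [19], also needs a single harmonic.

Additional harmonics change the picture. They alter the bifurcation [6], and synchronized states can coexist with linearly stable incoherence [13]. For the Winfree model and for Stuart–Landau populations, phase diagrams were obtained by linear and perturbative analysis and by simulation in [1, 15]. We know of no global incoherence theorem for general limit-cycle oscillators.

Several of our tools are borrowed. The Fourier variable dual to $\omega$ is used as in [7, 11]. The quadratic functional of Section 3 is a relative of the interaction potentials of Glimm [12] and Bony [2]. Lemma 3.1 is the known dual form of the Lebedev–Milin inequality [3, 18]. The graphs of Section 4 are classical invariant manifolds [10, 20]; we construct them because we need a specific estimate on their dependence on the forcing. The use of (1.3) to compare a network with the complete graph follows [16], and the kinetic description (1.4) goes back to [9].

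Section 3 contains the main new estimate. Section 4 reduces (1.4) to the setting of that estimate. Section 5 concludes the proofs.

## 3. The dephasing inequality: the proof

In this section $g$ is a probability density supported in $I$, with $\Lambda_g:=\|\hat g\|_{L^1}<\infty$. Note that

$$
1/|I|\le\|g\|_\infty\le\Lambda_g/2\pi. \tag{3.1}
$$

Let $F(\theta,\omega,t)$ be real and continuous in $t\in[0,T]$ with values in $C^3(\mathbb T\times I)$. We assume $\sup_t\|F(t)\|_{C^3}\le\varepsilon_1$, where $\varepsilon_1\le1/4$ is fixed in the proof of Lemma 3.2. Both $\varepsilon_1$ and the constants $C$ of this section depend only on $I$.

Let $\varphi_t^\omega$ be the flow, started at time $0$, of

$$
\dot\theta=\omega+F(\theta,\omega,t). \tag{3.2}
$$

Let $\nu_0$ be a probability on $\mathbb T\times I$ with $\omega$-marginal $g$, and let $\nu_t$ be its image under the flow. Set

$$
\bar\nu=d\theta\,g(\omega)\,d\omega,\qquad N^2=\int_0^T\|\partial_\theta F(t)\|_{C^2}^2\,dt .
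$$

We want a bound on $\nu_t-\bar\nu$ in $L^2(0,T)$ that is linear in $N$, with a constant independent of $T$. We start with two lemmas.

**Lemma 3.1.** *If $f$ is a bounded probability density on $\mathbb T$ with Fourier coefficients $f_l$, then $\sum_{l\ge1}|f_l|^2/l\le\int f\log f$.*

*Proof.* The Lebedev–Milin inequality [18] states that $\log\int e^\psi\le\sum_{l\ge1}l|\psi_l|^2$ for real $\psi\in H^1(\mathbb T)$ of mean zero. By Jensen's inequality, $\int f\psi\le\int f\log f+\log\int e^\psi$. Choose $\psi_l=f_l/|l|$ for $l\ne0$. Then $\int f\psi=2\sum_{l\ge1}|f_l|^2/l$, and the claim follows. ∎

**Lemma 3.2.** *Suppose that $\nu_t=f_t\bar\nu$ with $f_0$ bounded. Put $H(t)=\int f_t\log f_t\,d\bar\nu$ and $H_{\min}=\min(H(0),H(T))$. Then*

$$
\int_0^T\operatorname{dist}(\nu_t,\bar\nu)^2dt\le C\Lambda_g\big(H_{\min}+\Lambda_gN^2\big), \tag{3.3}
$$

$$
\max(H(0),H(T))\le C\big(H_{\min}+\Lambda_gN^2\big). \tag{3.4}
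$$

*Proof.* **Fourier variables.** Extend functions of $\omega\in I$ to compactly supported functions on $\mathbb R$, using a fixed real linear operator that is bounded in $C^k$ for $k\le3$. A function $\psi(\theta,\omega)$ can then be written as

$$
\psi=\int\psi_\zeta(\theta)e^{i\zeta\omega}d\zeta,\qquad
\sup_\theta|\psi_\zeta|\le C\|\psi\|_{C^k}(1+|\zeta|)^{-k},\quad k=2,3. \tag{3.5}
$$

If $\psi$ is real, then $\psi_{-\zeta}=\overline{\psi_\zeta}$.

Let $h=g\,(f-1)$. This function is bounded on $[0,T]$, is supported in $\omega\in I$, and has mean zero in $\theta$. Let $W$ be its primitive in $\theta$ with mean zero. Let $u(\theta,\xi,t)$ and $U(\theta,\xi,t)$ be the Fourier transforms of $h$ and $W$ in $\omega$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mathbb T;\mathbb C)$, the product being linear in its first argument. Define

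$$
B^2=\sup_{\xi\in\mathbb R}\int_0^T\|u(\xi,t)\|^2dt<\infty .
$$

By (3.5), $\operatorname{dist}(\nu_t,\bar\nu)\le C\int(1+|\zeta|)^{-2}\|u(-\zeta,t)\|\,d\zeta$. Minkowski's inequality gives

$$
\int_0^T\operatorname{dist}(\nu_t,\bar\nu)^2dt\le CB^2. \tag{3.6}
$$

Since $(f_t\circ\varphi_t)\,\partial_\theta\varphi_t=f_0$, we have $H'(t)=-\int\partial_\theta F\,d\nu_t=-\int\partial_\theta F\,d(\nu_t-\bar\nu)$. Therefore

$$
|H(T)-H(0)|\le CNB. \tag{3.7}
$$

**A balance law in $\xi$.** The continuity equation reads $\partial_th+\partial_\theta((\omega+F)h)=-g\,\partial_\theta F$. With $F^\circ=F-\int F\,d\theta$, it gives

$$
\partial_tW=-\omega h-Fh-gF^\circ+c(\omega,t),
$$

where $c$ does not depend on $\theta$.

Set $P(\xi,t)=\operatorname{Im}\langle U,u\rangle$. As $u=\partial_\theta U$, an integration by parts gives $\partial_tP=2\operatorname{Im}\langle\partial_tU,u\rangle$. This is justified by truncating the Fourier series in $\theta$, since $\partial_tW$ and $\partial_\theta W$ are bounded.

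The term $c$ does not contribute, because $u$ has mean zero. Also $\widehat{\omega h}=i\partial_\xi u$. Hence

$$
\partial_tP+\partial_\xi\|u\|^2=-2\operatorname{Im}\langle\widehat{Fh},u\rangle-2\operatorname{Im}\langle\widehat{gF^\circ},u\rangle .
$$

The map $\xi\mapsto u(\xi,t)$ belongs to $H^1(\mathbb R;L^2)$, uniformly in $t$. We may thus integrate over $\xi>\xi_0$ and $0<t<T$, which yields

$$
\int_0^T\|u(\xi_0,t)\|^2dt=R_1+R_2+R_3, \tag{3.8}
$$

where

$$
R_1=\int_{\xi_0}^\infty\big(P(\xi,T)-P(\xi,0)\big)d\xi,
$$

$$
R_2=2\operatorname{Im}\int_0^T\!\!\int_{\xi_0}^\infty\langle\widehat{Fh},u\rangle\,d\xi\,dt,\qquad
R_3=2\operatorname{Im}\int_0^T\!\!\int_{\xi_0}^\infty\langle\widehat{gF^\circ},u\rangle\,d\xi\,dt .
$$

**The boundary term.** In terms of Fourier coefficients in $\theta$, we have $|P|\le\sum_{l\ne0}|u_l|^2/(2\pi|l|)$. Plancherel's theorem, Lemma 3.1 and (3.1) give

$$
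\int_{\mathbb R}|P(\xi,t)|\,d\xi\le2\int g^2\sum_{l\ge1}\frac{|f_l(\omega,t)|^2}{l}\,d\omega\le\Lambda_gH(t).
$$

Together with (3.7), this gives $|R_1|\le2\Lambda_gH_{\min}+C\Lambda_gNB$.

**The transport term.** We have $\widehat{Fh}(\xi)=\int F_{\xi-\xi'}\,u(\xi')\,d\xi'$. The integral of $\langle F_{\xi-\xi'}u(\xi'),u(\xi)\rangle$ over $\{\xi>\xi_0,\ \xi'>\xi_0\}$ converges absolutely. It is real, because exchanging $\xi$ and $\xi'$ conjugates the integrand.

Only the region $\xi'<\xi_0<\xi$ therefore contributes to $R_2$. By (3.5) with $k=3$ and the Cauchy–Schwarz inequality in $(\theta,t)$,

$$
|R_2|\le C\varepsilon_1B^2\int_0^\infty\frac{\zeta\,d\zeta}{(1+\zeta)^3}.
$$

We fix $\varepsilon_1$ so that the right side is at most $B^2/2$.

**The source term.** We have $\widehat{gF^\circ}(\xi)=\int F^\circ_\zeta\,\hat g(\xi-\zeta)\,d\zeta$. Moreover $|F^\circ_\zeta|\le\sup_\theta|\partial_\theta F_\zeta|\le C\|\partial_\theta F\|_{C^2}(1+|\zeta|)^{-2}$. It follows that

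$$
|R_3|\le2B\int_{\mathbb R}\big\|\widehat{gF^\circ}(\xi)\big\|_{L^2(\mathbb T\times(0,T))}\,d\xi\le C\Lambda_gNB .
$$

Taking the supremum over $\xi_0$ in (3.8), we obtain $B^2\le4\Lambda_gH_{\min}+C\Lambda_gNB$. Hence $B^2\le C\Lambda_g(H_{\min}+\Lambda_gN^2)$. Now (3.3) follows from (3.6), and (3.4) follows from (3.7) and $NB\le\Lambda_gN^2+B^2/\Lambda_g$. ∎

Lemma 3.2 needs the entropy at only one end of the time interval, and either end will do. We use this to treat singular measures. Set

$$
S_t(\theta,\omega)=\log\partial_\theta\varphi^\omega_t(\theta)=\int_0^t\partial_\theta F(\varphi_s^\omega(\theta),\omega,s)\,ds,
$$

$$
m^+=\max_{0\le t\le T}S_t,\qquad m^-=\max_{0\le t\le T}(S_t-S_T),\qquad M_T=\int\min(m^+,m^-)\,d\nu_0 . \tag{3.9}
$$

**Proposition 3.3.** *For every probability $\nu_0$ with $\omega$-marginal $g$ and every $T\ge2$,*

$$
\int_0^T\operatorname{dist}(\nu_t,\bar\nu)^2dt\le C\Lambda_g\big(M_T+\log T+\Lambda_gN^2\big).
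$$

*Proof.* We thicken each trajectory into a short arc, either at time $0$ or at time $T$.

Suppose first that $m^+\le m^-$ at $(\theta,\omega)$. Let $J$ be the arc starting at $\theta$ with length $e^{-m^+}/T$. As long as the images of $J$ have length at most $2/T$, the function $S_t$ varies over $J$ by at most $2\varepsilon_1<\log2$. Their length is then strictly less than $2/T$. By continuity, $|\varphi_t^\omega(J)|\le2/T$ for all $t\le T$. We replace the point $\theta$ by the uniform probability on $J$.

If instead $m^-<m^+$, we replace the point $\varphi^\omega_T(\theta)$ by the uniform probability on the arc of length $e^{-m^-}/T$ starting there, and we transport it backward. The same argument bounds its length by $2/T$ on $[0,T]$.

Integrating the two constructions against $\nu_0$ gives two measures $p_t\bar\nu$ and $q_t\bar\nu$, both transported by (3.2). Their densities are bounded, because $0\le m^\pm\le\varepsilon_1T$. Their sum has $\omega$-marginal $g$, and

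$$
\operatorname{dist}\big(\nu_t,(p_t+q_t)\bar\nu\big)\le2/T. \tag{3.10}
$$

For $p\ge0$ write $\operatorname{Ent}(p)=\int p\log p\,d\bar\nu$, so that $\operatorname{Ent}(p)\ge-1$. If $\int(p+q)\,d\bar\nu=1$, then

$$
\operatorname{Ent}(p)+\operatorname{Ent}(q)\le\operatorname{Ent}(p+q)\le\operatorname{Ent}(p)+\operatorname{Ent}(q)+\log2 . \tag{3.11}
$$

For fixed $\omega$, the density $p_0$ is a mixture of uniform densities on arcs, with total weight at most one. The same is true of $q_T$. Jensen's inequality gives

$$
\operatorname{Ent}(p_0)\le M_T+\log T,\qquad\operatorname{Ent}(q_T)\le M_T+\log T .
$$

We now bound $\operatorname{Ent}(q_0)$. The $\omega$-marginal of $q_t\bar\nu$ may be irregular, so we complete it. Let $r_t$ be the transported density with final value $r_T=1-\int q_T\,d\theta\in[0,1]$. Then $(q_t+r_t)\bar\nu$ has marginal $g$, and by (3.11) its entropy at time $T$ is at most $M_T+\log T+\log2$. By (3.11) and (3.4),

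$$
\operatorname{Ent}(q_0)\le\operatorname{Ent}(q_0+r_0)+1\le C\big(M_T+\log T+\Lambda_gN^2\big).
$$

By (3.11) again, $\operatorname{Ent}(p_0+q_0)$ satisfies a bound of the same form. Apply (3.3) to $p_t+q_t$, and conclude with (3.10) and (3.1). ∎

## 4. Exact reduction to phases: proofs

From now on, constants depend only on $b$ and $G$ unless we say otherwise. Write $z=(\theta,\eta)$. A *drive* is a vector field $D(x,\eta,t)$ that is continuous in $t$ with values in $C^5$.

In the coordinates (1.5), the equation $\dot x=b+D$ becomes

$$
\dot\theta=\omega+c(z,y,t),\qquad\dot y=A(z)y+R(z,y,t),\qquad(c,R)=Q(z,y)+Z(z,y)D . \tag{4.1}
$$

Here $Z$ is the Jacobian matrix of $x\mapsto(\theta,y)$, and $Q$ is smooth with $Q=O(|y|^2)$. The uncoupled phase equation has no term linear in $y$, because the stable bundle is invariant under the linearized flow.

### 4.1. Invariant graphs

**Lemma 4.1.** *There are $\lambda,\delta_0,C>0$ such that the following holds for $1\le k\le5$. If $\sup_t\|c(\cdot,t)\|_{C^k}\le\delta_0$ and*

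$$
\partial_tY+(\omega+c(z,t))\partial_\theta Y=A(z)Y+R(z,t),
$$

*then, for $s\le t$,*

$$
\|Y(t)\|_{C^k}\le Ce^{-2\lambda(t-s)}\|Y(s)\|_{C^k}+C\int_s^te^{-2\lambda(t-\tau)}\|R(\tau)\|_{C^k}\,d\tau .
$$

*Moreover, along any curve with $|\dot\theta-\omega|\le\delta_0$, the fundamental matrix of $\dot y=A(\theta(t),\eta)y$ from time $s$ to time $t$ has norm at most $Ce^{-2\lambda(t-s)}$.*

*Proof.* For $R=0$, the solution operator over a time $\tau$ has the form $Y\mapsto\Phi\cdot(Y\circ\Psi)$, where $\Psi$ is the backward flow and $\Phi$ is a fundamental matrix. Its norm on $C^k$ is at most

$$
C\|\Phi\|_{C^k}\big(1+\|\nabla\Psi\|_{C^{k-1}}\big)^k. \tag{4.2}
$$

Suppose first that $c=0$. Assumption 2 and compactness give $|\Phi|\le Ce^{-\lambda_0\tau}$ for some $\lambda_0>0$. By Duhamel's formula, derivatives of $\Phi$ in $z$ cost only powers of $1+\tau$. The same is true for $\Psi$. We can thus fix $\tau$ so that (4.2) is at most $1/4$.

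On time intervals of length at most $\tau$, the maps $\Phi$ and $\Psi$ change by $O(\delta_0)$ in $C^k$ when $c$ is added. Hence (4.2) is at most $1/2$ for small $\delta_0$. Iteration and Duhamel's formula give the first claim. The same argument without derivatives gives the second. ∎

The surface $y=Y(z,t)$ is invariant under (4.1) when

$$
\partial_tY+(\omega+c(z,Y,t))\,\partial_\theta Y=AY+R(z,Y,t). \tag{4.3}
$$

**Lemma 4.2.** *There are $\varepsilon_0,C_1,C>0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and for drives with $\sup_t\|D(t)\|_{C^5}\le\varepsilon$.*

*(a) Equation (4.3) has a solution with $\sup_t\|Y(t)\|_{C^4}\le C_1\varepsilon$. This holds for drives defined on $\mathbb R$. It also holds for drives defined on $[0,\infty)$, with any constant initial value $y_0$ such that $|y_0|\le\varepsilon$. We call these solutions graphs.*

*(b) Graphs $Y,\tilde Y$ of drives $D,\tilde D$ satisfy, for $s\le t$,*

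$$
\|Y-\tilde Y\|_{C^3}(t)\le Ce^{-\lambda(t-s)}+C\int_s^te^{-\lambda(t-\tau)}\|D-\tilde D\|_{C^3}(\tau)\,d\tau .
$$

*(c) A trajectory with $|\dot x-b|\le\varepsilon$ that starts in $\{|y|\le\varepsilon\}$ stays in the tube $\mathcal U:=\{|y|\le C_1\varepsilon\}$.*

*(d) Let $Y$ be a graph of $D$. Suppose that a trajectory stays in $\mathcal U$ on $[s,t]$ and solves $\dot x=b+D+\Delta(t)$, with $|D+\Delta|\le\varepsilon$. Then $e=y-Y(z,t)$ satisfies*

$$
|e(t)|\le Ce^{-\lambda(t-s)}|e(s)|+C\int_s^te^{-\lambda(t-\tau)}|\Delta(\tau)|\,d\tau .
$$

*Proof.* (a) Start from $Y_0=0$. Given $Y_j$, let $Y_{j+1}$ solve the linear equation of Lemma 4.1 with coefficient $c(z,Y_j,t)$ and source $R(z,Y_j,t)$. On $[0,\infty)$ we take the initial value $y_0$. On $\mathbb R$ we start Duhamel's integral at $-\infty$.

The coefficient and the source have $C^5$ norm at most $C(\|Y_j\|_{C^5}^2+\varepsilon)$. Hence the bound $\|Y_j\|_{C^5}\le C_1\varepsilon$ propagates, if $C_1$ is large and $\varepsilon_0$ is small.

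Since $\partial_yQ=O(|y|)$, functions $Y,\tilde Y$ of size $C_1\varepsilon$ in $C^k$, $k\le4$, satisfy

$$
\big\|(c,R)(z,Y,t)-(\tilde c,\tilde R)(z,\tilde Y,t)\big\|_{C^k}\le C\varepsilon\|Y-\tilde Y\|_{C^k}+C\|D-\tilde D\|_{C^k}. \tag{4.4}
$$

Thus $Y_{j+1}-Y_j$ solves a linear equation whose source has $C^4$ norm at most $C\varepsilon\|Y_j-Y_{j-1}\|_{C^4}$. By Lemma 4.1, the sequence converges in $C^4$, uniformly in time.

(b) The difference $Y-\tilde Y$ solves the linear equation with coefficient $c(z,Y,t)$ and source

$$
R(z,Y,t)-\tilde R(z,\tilde Y,t)-\big(c(z,Y,t)-\tilde c(z,\tilde Y,t)\big)\partial_\theta\tilde Y .
$$

Apply (4.4) and Lemma 4.1 with $k=3$, and then Gronwall's lemma. For small $\varepsilon_0$, the term $C\varepsilon\|Y-\tilde Y\|_{C^3}$ lowers the decay rate from $2\lambda$ to no less than $\lambda$.

(c) We have $\dot y=Ay+O(|y|^2+\varepsilon)$ and $\dot\theta=\omega+O(|y|^2+\varepsilon)$. The last assertion of Lemma 4.1 and a continuity argument give the claim, provided $C_1$ was chosen large enough.

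(d) Subtracting (4.3) from the equation for $y$ gives $\dot e=Ae+O(\varepsilon|e|+|\Delta|)$. Conclude by Lemma 4.1 and Gronwall's lemma. ∎

Letting $s\to-\infty$ in (b) shows that the graph of a drive on $\mathbb R$ is unique. It therefore commutes with time shifts, and it is constant in time if the drive is.

### 4.2. The stationary state and the feedback estimate

We choose the constants in the following order.

* The number $\varepsilon\le\varepsilon_0$ is small enough for the estimates up to (4.6) below.
* The time $T_0$ is such that all uncoupled orbits from $\mathcal K$ lie in $\{|y|\le\varepsilon/2\}$ at time $T_0$.
* The number $\kappa$ is chosen last.

By (3.1) we have $\Lambda\ge2\pi/|I|$, so $|K|\le\kappa|I|/2\pi$. We require $2|K|\|G\|_{C^5}\le\varepsilon$. We also require that every trajectory from $\mathcal K$ with $|\dot x-b|\le2|K|\|G\|_\infty$ lie in $\{|y|\le\varepsilon\}$ at time $T_0$. By Lemma 4.2(c), it then stays in $\mathcal U$. One more condition on $\kappa$ appears in Proposition 4.3.

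Let $D$ be a time-independent drive with graph $Y$. The phase velocity on the graph is $v=\omega+c(z,Y)=\omega+O(\varepsilon)$, which is positive. Put $\Omega(\eta)=(\int d\theta/v)^{-1}$. Let $\mu^D$ be the lift to the graph of the invariant probability $(\Omega/v)\,d\theta\,\pi(d\eta)$.

The set of all $D[\mu]$, with $\mu$ a probability on $\mathcal U$, is convex and compact in $C^5$. By Lemma 4.2(b), the map $D\mapsto D[\mu^D]$ sends it continuously to itself. Schauder's theorem gives a fixed point $D_*$. We denote the corresponding objects by $Y_*$, $v_*$, $\Omega_*$ and $\mu_*$.

The measure $\mu_*$ is a stationary solution of (1.4). Moreover $\|\Omega_*-\omega\|_{C^4}\le C\varepsilon$, so $\partial_\omega\Omega_*\ge1/2$.

We now use the phase $\vartheta=\int_0^\theta\Omega_*/v_*$. This change of variable is $O(\varepsilon)$-close to the identity in $C^4$. It makes $\mu_*$ the lift to $Y_*$ of $\bar\nu:=d\vartheta\,\pi(d\eta)$.

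Let $Y$ be a graph of any drive $D$ as in Lemma 4.2, and let $v$ be its phase velocity. The motion on $Y$ is exactly

$$
\dot\vartheta=\omega+F(\vartheta,\eta,t),\qquad F=\Omega_*-\omega+\frac{\Omega_*}{v_*}(v-v_*). \tag{4.5}
$$

The term $\Omega_*-\omega$ does not depend on $\vartheta$. By (4.4), for small $\varepsilon$,

$$
\|F\|_{C^3}\le\min(\varepsilon_1,\lambda/4),\qquad
\|\partial_\vartheta F\|_{C^2}\le C\|Y-Y_*\|_{C^3}+C\|D-D_*\|_{C^3}. \tag{4.6}
$$

**Proposition 4.3.** *Let $(\mu_t)_{t\ge0}$ solve (1.4), and let $Y$ be a graph of the drive $D[\mu_t]$. Let $\nu_t$ be probabilities on $\mathbb T\times L$, with label marginal $\pi$, transported by (4.5). Let $\nu_t^\sharp$ be the lift of $\nu_t$ to $Y(t)$. If $\kappa$ is small enough, then for $T\ge2$*

$$
\int_0^T\operatorname{dist}(\mu_t,\mu_*)^2dt\le C\Big(\int_0^T\operatorname{dist}(\mu_t,\nu_t^\sharp)^2dt+\Lambda\mathcal H+\Lambda^2\Big).
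$$

*Here one may take $\mathcal H=M_T+\log T$, with $M_T$ defined by (3.9) for the flow (4.5). If $\nu_0=f_0\bar\nu$ with $f_0$ bounded, one may instead take $\mathcal H=\int f_0\log f_0\,d\bar\nu$.*

*Proof.* Let $\|\cdot\|_T$ be the norm of $L^2(0,T)$. Set $\mathcal D=\|\operatorname{dist}(\mu_t,\mu_*)\|_T$ and $N=\big\|\,\|\partial_\vartheta F\|_{C^2}\big\|_T$.

Since $G$ is smooth, $\|D[\mu_t]-D_*\|_{C^3}\le C|K|\operatorname{dist}(\mu_t,\mu_*)$. Lemma 4.2(b), Young's convolution inequality and (4.6) give

$$
\big\|\,\|Y-Y_*\|_{C^3}\big\|_T+N\le C(1+|K|\mathcal D). \tag{4.7}
$$

Disintegrate $\nu_t$ with respect to $a$. Apply Proposition 3.3 or Lemma 3.2 to each conditional law, with $g=g_a$. Let $\mathcal H_a$ be the corresponding value of $M_T+\log T$ or of the initial entropy, so that $\int\mathcal H_a\,\varpi(da)=\mathcal H$. The Minkowski and Cauchy–Schwarz inequalities give

$$
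\|\operatorname{dist}(\nu_t,\bar\nu)\|_T\le C\int\Big(\sqrt{\Lambda_{g_a}\mathcal H_a}+\Lambda_{g_a}N\Big)\varpi(da)\le C\sqrt{\Lambda\mathcal H}+C\Lambda N. \tag{4.8}
$$

Comparing the lifts of $\nu_t$ to $Y(t)$ and to $Y_*$, we also have

$$
\operatorname{dist}(\nu_t^\sharp,\mu_*)\le C\operatorname{dist}(\nu_t,\bar\nu)+C\|Y(t)-Y_*\|_\infty .
$$

Combining this with (4.7), (4.8) and $\Lambda\ge2\pi/|I|$, we find

$$
\mathcal D\le\|\operatorname{dist}(\mu_t,\nu_t^\sharp)\|_T+C\sqrt{\Lambda\mathcal H}+C\Lambda+C|K|\Lambda\,\mathcal D .
$$

The last term is absorbed by the left side when $C\kappa\le1/2$. ∎

## 5. The main results: proofs

Let $\mathcal X$ be the set of solutions $(\mu_t)_{t\in\mathbb R}$ of (1.4) that are supported in $\mathcal U$ and have label marginal $\pi$. We give it the topology of locally uniform convergence. Theorem 2.1 follows from the fact that the time shift on $\mathcal X$ is uniquely ergodic.

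**Proposition 5.1.** *The only shift-invariant probability on $\mathcal X$ is the Dirac mass at the constant path $\mu_*$.*

*Proof.* Let $\mu\in\mathcal X$, and let $Y$ be the graph of $D[\mu_t]$ on $\mathbb R$. The trajectory of any point in the support of $\mu_0$ stays in $\mathcal U$ for all times. Lemma 4.2(d), with $s\to-\infty$, shows that it lies on $Y$. Hence $\mu_t=\nu_t^\sharp$, where $\nu_t$ is the law of $(\vartheta,\eta)$ under $\mu_t$.

Let $\mathbf P$ be a shift-invariant probability on $\mathcal X$. Consider the flow on $\mathcal X\times\mathbb T\times L$ that shifts $\mu$ and moves $\vartheta$ according to (4.5). It preserves the probability $\mathbf P(d\mu)\,\nu_0(d\vartheta,d\eta)$.

The quantity $S_t$ is the time integral, along this flow, of $\partial_\vartheta F(\vartheta,\eta,0)$. This observable is bounded, and it is continuous by Lemma 4.2(b). Birkhoff's theorem shows that $S_t/t$ converges almost everywhere to some limit $\chi$. Consequently $\max_{t\le T}|S_t-\chi t|=o(T)$.

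If $\chi\le0$, then $m^+=o(T)$. If $\chi\ge0$, then $m^-=o(T)$. By dominated convergence, $\mathbf E M_T=o(T)$.

Taking expectations in Proposition 4.3 and using stationarity, we get

$$
T\;\mathbf E\operatorname{dist}(\mu_0,\mu_*)^2\le C\Lambda\,(\mathbf EM_T+\log T+\Lambda)=o(T).
$$

So $\mu_0=\mu_*$ almost surely. By stationarity and continuity, $\mu_t=\mu_*$ for all $t$, almost surely. ∎

*Proof of Theorem 2.1.* **Comparison with the complete graph.** Let $V_n=\{i:\frac1n\sum_jw_{ij}\le2\}$. By (1.3), its complement has at most $n\delta_n$ elements. By our choice of $\kappa$, the oscillators in $V_n$ lie in $\mathcal U$ for $t\ge T_0$.

For $t\in\mathbb R$, let $\tilde\mu_t^n$ be the normalized empirical measure of these oscillators at time $\max(t,T_0)$. Then $\operatorname{dist}(\tilde\mu^n_t,\mu^n_t)\le2\delta_n$ for $t\ge T_0$. For $i\in V_n$, write

$$
\dot x_i=b(x_i,\eta_i)+D[\tilde\mu^n_t](x_i,\eta_i)+\Delta_i(t).
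$$

We claim that, uniformly over admissible initial conditions,

$$
\sup_{t\ge T_0}\frac1n\sum_{i\in V_n}|\Delta_i(t)|\longrightarrow0 . \tag{5.1}
$$

By (1.3), the indices $j\notin V_n$ and the change of normalization contribute $O(\delta_n)$. For the other terms, approximate $G$ on $\mathcal U\times\mathcal U$, uniformly within $\beta>0$, by a finite sum of products $\psi_1(x,\eta)\psi_2(x',\eta')$. Each product contributes $O(\delta_n)$ by (1.3). The remainder contributes at most $C\beta n^{-2}\sum_{i,j}(w_{ij}+1)\le C\beta(2+\delta_n)$. Letting $n\to\infty$ and then $\beta\to0$ proves (5.1).

**Part (i).** Take any sequences $n_k\to\infty$, $T_k\to\infty$ and $s_k\ge0$, and any admissible initial conditions. Let $\mathbf P_k$ be the law of the path $t\mapsto\tilde\mu^{n_k}_{\tau+t}$, where $\tau$ is uniform on $[s_k,s_k+T_k]$.

These paths are uniformly Lipschitz and take values in the compact space of probabilities on $\mathcal U$. Hence $(\mathbf P_k)$ is tight. Every limit point is shift-invariant, because $T_k\to\infty$.

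Fix a smooth test function and times $t_1<t_2$. The absolute error in the weak form of (1.4) on $[t_1,t_2]$ is a bounded continuous function of the path. By (5.1), it tends to zero uniformly on the event $\{\tau+t_1\ge T_0\}$, whose probability tends to one. The label marginals converge to $\pi$. Using countably many test functions and times, we see that every limit point is concentrated on $\mathcal X$.

Proposition 5.1 now gives $\mathbf E_k\operatorname{dist}(\mu_0,\mu_*)\to0$, which is (i).

**Part (ii).** For $i\in V_n$ write $\dot x_i=b+D_*+\Delta_i^*$. Then

$$
|\Delta_i^*|\le|\Delta_i|+C|K|\operatorname{dist}(\tilde\mu^n_t,\mu_*).
$$

By (5.1) and (i), the average of $|\Delta_i^*|$ over $i\in V_n$ and $t\in[s,s+T]$ tends to zero, uniformly in $s\ge T_0$ and in the initial condition. By Lemma 4.2(d), the same is true of $|y_i-Y_*(\theta_i,\eta_i)|$. Finally,

$$
\dot\vartheta_i=\Omega_*(\eta_i)+O\big(|y_i-Y_*|+|\Delta_i^*|\big),
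$$

and $\vartheta_i-\theta_i$ is bounded. Integrating over $[s,s+T]$ proves (ii). ∎

*Proof of Theorem 2.2.* The measure $\mu_{T_0}$ has a bounded density and is supported in $\{|y|\le\varepsilon\}$. We take $T_0$ as the new origin of time.

For $|y_0|\le\varepsilon$, let $Y^{y_0}$ be the graph of $D[\mu_t]$ with initial value $y_0$. Let $F^{y_0}$ and $\varphi^{y_0}_t$ be the corresponding field and flow in (4.5). We omit the superscript when $y_0=0$. The trajectory issued from $(\vartheta,y_0,\eta)$ lies on $Y^{y_0}$ and has phase $\varphi_t^{y_0}(\vartheta)$. By Lemma 4.2(b),

$$
\|Y^{y_0}-Y\|_{C^3}+\|F^{y_0}-F\|_{C^3}\le Ce^{-\lambda t}.
$$

Fix $\eta$. The maps $k_t=\varphi_t^{-1}\circ\varphi_t^{y_0}$ form the flow of the vector field

$$
\frac{(F^{y_0}-F)\circ\varphi_t}{\partial_\vartheta\varphi_t}.
$$

By (4.6), we have $|\log\partial_\vartheta\varphi_t|\le\lambda t/4$ and $|\partial_\vartheta\log\partial_\vartheta\varphi_t|\le e^{\lambda t/4}$. The vector field is therefore $O(e^{-3\lambda t/4})$, and its derivative in $\vartheta$ is $O(e^{-\lambda t/2})$.

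It follows that $k_t$ converges to a circle homeomorphism $k^{y_0,\eta}$. This map is bi-Lipschitz, uniformly in $(y_0,\eta)$, and

$$
|\varphi_t^{y_0}-\varphi_t\circ k^{y_0,\eta}|\le e^{\lambda t/4}\,|k_t-k^{y_0,\eta}|\le Ce^{-\lambda t/2}.
$$

Let $\nu_0$ be the image of $\mu_0$ under $(\vartheta,y_0,\eta)\mapsto(k^{y_0,\eta}(\vartheta),\eta)$, and transport it by $\varphi_t$. Then $\nu_0$ has a bounded density with respect to $\bar\nu$, and $\operatorname{dist}(\mu_t,\nu_t^\sharp)\le Ce^{-\lambda t/2}$.

Proposition 4.3, with the second choice of $\mathcal H$, bounds $\int_0^T\operatorname{dist}(\mu_t,\mu_*)^2dt$ uniformly in $T$. The integrand is Lipschitz in $t$, so it tends to zero. ∎

*Proof of Proposition 2.3.* Lemma 4.2(c), applied with $K\|G\|_\infty$ in place of $\varepsilon$, gives $|y_i|\le CK$ for all times. Let $\omega_0$ be the frequency component of $\eta_0$. By (4.1),

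$$
\dot\theta_i=\omega_0+\frac Kn\sum_j\Gamma(\theta_i,\theta_j)+O(cK).
$$

As long as all phases are within $\delta$ of each other, this implies

$$
\frac d{dt}(\theta_i-\theta_k)=K\,\partial_1\Gamma(\theta_1,\theta_1)(\theta_i-\theta_k)+O\big(K(\delta^2+c)\big).
$$

Since $\dot\theta_1=\omega_0+O(K)$, for small $c$ we have $\int_s^t\partial_1\Gamma(\theta_1,\theta_1)\,d\tau\le C-\gamma(t-s)/2$. Variation of constants gives

$$
|\theta_i(t)-\theta_k(t)|\le e^{CK}\Big(\frac\delta2+\frac{C(\delta^2+c)}\gamma\Big).
$$

The right side is less than $\delta$ if we choose first $\delta$ and then $c$ small. The bound therefore persists for all times. ∎
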